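\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[width=15.00cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{\huge Exact Rates and Edgeworth Expansions for\\ Level Sets of Needlet Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the length of the level curves of spherical needlet random fields at frequency $2^j$. We prove that its law has an Edgeworth expansion of every order in weighted total variation. In particular, the Central Limit Theorem holds at the rate $2^{-j}$ in the total variation, Kolmogorov and Wasserstein distances. This rate cannot be improved except at finitely many levels, and exceptional levels do occur. No smoothness of the power spectrum is required, and the expansion holds on spheres of any dimension $d\ge2$.
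\end{abstract}

\begin{itemize}
\item \textbf{Keywords and Phrases:} spherical needlets, boundary length, Edgeworth expansion, total variation, cumulants, Central Limit Theorem.
\item \textbf{AMS Classification:} 60G60, 60F05, 60H07, 42C10, 62E20.
\end{itemize}

\section{Introduction and Main Results}

Level curves of filtered spherical maps are a standard tool for testing Gaussianity, notably in cosmology, and so it matters how close their length is to a normal variable. Let $\sum_{\ell\ge1}f_\ell$ be the decomposition into Laplace eigenfunctions of a centred isotropic Gaussian field on $\mathbb S^2$ with angular power spectrum $\{C_\ell\}$. Let $b$ be a smooth function supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z} b(t/2^j)^2=1$ for $t>0$. The needlet random fields (see \cite{NPW}, \cite{BKMP}) are
\[\beta_j(x)=\sum_\ell b\Big(\frac{\ell}{2^j}\Big)f_\ell(x),\qquad \tilde\beta_j(x)=\frac{\beta_j(x)}{\sqrt{\E[\beta_j(x)^2]}} .\]
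For $z\in\R$ we write $\mathcal L_j(z)$ for the length of $\{\tilde\beta_j=z\}$, and we set
\[F_j(z)=\frac{\mathcal L_j(z)-\E[\mathcal L_j(z)]}{\sqrt{\Var(\mathcal L_j(z))}},\qquad \gamma_j(z)=\E[F_j(z)^3].\]

Cammarota and Marinucci \cite{CM} proved a quantitative Central Limit Theorem (CLT) for the excursion area of $\tilde\beta_j$. Shevchenko and Todino \cite{ST} proved that $d_W(F_j(z),\mathcal N)\to0$, where $\mathcal N$ is standard normal and $d_W$ is the Wasserstein distance. Their theorem gives no rate, and it assumes that $\ell^aC_\ell$ is bounded above and below and is smooth on dyadic blocks. We keep only the first of these requirements.

\begin{condition}\label{cond1}
There is $a>2$ such that $0<\inf_{\ell\ge1} \ell^aC_\ell\le\sup_{\ell\ge1} \ell^aC_\ell<\infty$.
\end{condition}

More is known for Euclidean fields. Ancona, Gass, Letendre and Stecconi \cite{AGLS} found the asymptotics of the $p$th cumulant of nodal volumes under an $L^{p/(p-1)}$ condition on the covariance, and they proved CLTs by the method of moments. McAuley \cite{McA} obtained Kolmogorov bounds for non-local functionals. Cheng, Liu, Shao and Xu \cite{CLSX} reached the Kolmogorov rate $(\mathrm{volume})^{-1/2}$ for the volume, surface area and Euler characteristic of the unbounded excursion component, for positively correlated fields with fast decay; they have a matching lower bound for the Euler characteristic. For zeros of random trigonometric polynomials, a Wasserstein bound which is optimal up to logarithms is given in \cite{HSW}. In total variation, Edgeworth expansions are available in finite sums of Wiener chaoses \cite{Man}. Volumes of level sets, however, have infinite chaos expansions and little Malliavin regularity (see \cite{AP}, \cite{PS}), and we know of no earlier rate in total variation for them.

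Our first result identifies the distance between $F_j(z)$ and the normal law. Let
\[c_{Kol}=\frac1{6\sqrt{2\pi}},\qquad c_W=4e^{-1/2}c_{Kol},\qquad c_{TV}=(1+4e^{-3/2})c_{Kol};\]
these are the constants known from sums of independent variables.

\begin{theorem}\label{Th1}
Assume Condition \ref{cond1}, and let $d_\star$ be the total variation, Kolmogorov or Wasserstein distance.
\begin{enumerate}[(i)]
\item For every $z\in\R$, as $j\to\infty$,
\[d_\star(F_j(z),\mathcal N)=c_\star|\gamma_j(z)|+O(4^{-j})=O(2^{-j}).\]
\item We have $\limsup_j2^jd_\star(F_j(z),\mathcal N)>0$ for all but finitely many $z$. If $|z|$ is large enough, the $\liminf$ is positive as well.
\item Suppose that $\ell^aC_\ell-G(\ell)\to0$, where $G$ is a constant or, more generally, a continuous function with $G(2t)=G(t)$. Then there is a real-analytic function $\gamma$ with finitely many zeros such that, for every $z$,
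\[\lim_{j\to\infty}2^jd_\star(F_j(z),\mathcal N)=c_\star|\gamma(z)|.\]
\item There are a window $b$ and a spectrum $C_\ell=\ell^{-5}G(\ell)$ as in (iii), with $G$ smooth, for which $\gamma$ has a zero.
\end{enumerate}
\end{theorem}

Part (i) is the first step of a complete expansion, which holds in a wider setting. Let $d\ge2$. For $R$ in an unbounded subset of $[1,\infty)$, consider a centred isotropic Gaussian field of unit variance on $\mathbb S^d$ with angular power spectrum $R^{-d}w_\ell$, where $w_\ell=w_\ell(R)$.

\begin{condition}\label{cond2}
There are constants $c_0\geq 1$ and $0<a_1<a_2\le a_3$ such that $w_\ell\le c_0$ for all $\ell$, $w_\ell\ge1/c_0$ for $a_1R\le\ell\le a_2R$, and $w_\ell=0$ for $\ell>a_3R$.
\end{condition}

Under Condition \ref{cond1}, the field $\tilde\beta_j$ satisfies Condition \ref{cond2} with $d=2$ and $R=2^j$. So do band-limited random waves with a sharp spectral cut-off, whose limiting covariance is not integrable. Let $F$ be the standardised $(d-1)$-dimensional volume of the level set at height $z$, and let $\mu$ be its law. We denote by $\kappa_p$ the $p$th cumulant, by $\phi$ the standard normal density and by $H_q$ the Hermite polynomials. The Edgeworth density of order $k\ge0$ is
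\[\phi_k(x)=\phi(x)\sum_{m_3+2m_4+3m_5+\dots\le k}H_{3m_3+4m_4+\dots}(x)\prod_{p\ge3}\frac1{m_p!}\Big(\frac{\kappa_p(F)}{p!}\Big)^{m_p}.\]

\begin{theorem}\label{Th2}
Assume Condition \ref{cond2} and fix $z\in\R$. As $R\to\infty$, we have $\kappa_p(F)=O(R^{-d(p-2)/2})$ for all $p\ge3$, and for all $k,m\ge0$
\[\int_\R(1+|x|)^m\,\big|\mu(dx)-\phi_k(x)\,dx\big|=O\big(R^{-d(k+1)/2}\big).\]
\end{theorem}

We do not truncate the chaos expansion, as is done in \cite{CM} and \cite{ST}. We write the field as an independent sum $g+h$, where $g$ has a smooth spectrum and $h$ has a spectrum which is merely bounded. Given $h$, the volume is a sum of weakly dependent terms. Its conditional cumulants turn out to be smooth functionals of $h$, so that Malliavin calculus applies to them, and isotropy then takes the place of the decay of correlations of $h$.

Several tools come from earlier work. The use of Kergin interpolation in Kac--Rice integrals is due to Gass and Stecconi \cite{GS} and to Ancona and Letendre \cite{AL}. Our moment bound for zeros is the argument of Nualart and Wschebor \cite{NW}. White noise truncation and stability estimates are used as in \cite{MV}, \cite{MW}, \cite{BMM}. Conditional Cram\'er conditions go back to G\"otze and Hipp \cite{GH}, and the combination of stability with Gaussian isoperimetry goes back to Nazarov and Sodin \cite{NS}.

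\subsection{Plan of the paper}
Section \ref{SecField} fixes the notation and describes the splitting of the field. Section \ref{SecMall} bounds the cumulants of smooth invariant functionals. Section \ref{SecCum} studies the cumulants of the volume, and Section \ref{SecCLT} proves the two theorems. The longer arguments are in the Appendix: \ref{AppKer} concerns needlet kernels, \ref{AppAux} concerns zero sets, and \ref{AppCum} and \ref{AppCLT} prove the statements left open in Sections \ref{SecCum} and \ref{SecCLT}.

\section{Needlet random fields and their short-range part}\label{SecField}

We work under Condition \ref{cond2} and dilate the sphere. Let $S\subset\R^{d+1}$ be the sphere of radius $R$, let $N\asymp R^d$ be its volume, and let $B(x,r)=\{y\in S:|x-y|\le r\}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(S)$, and $\|\cdot\|_p$ for the norm of $L^p(\Pp)$.

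All estimates are meant for $R$ large. The constants $c,C>0$ never depend on $R$. They may depend on Condition \ref{cond2}, on parameters such as $d,p,k,A$, and on $z$ when $z$ occurs. A quantity is \emph{negligible}, or $O(N^{-\infty})$, if it is $O(N^{-A})$ for every $A$.

Let $\Pi_\ell$ be the projection on the harmonics of degree $\ell$. Their space has dimension $n_\ell\asymp(1+\ell)^{d-1}$, and $-\Delta$ acts on it as $\lambda_\ell=\ell(\ell+d-1)/R^2$. The dilated field $f$ has covariance operator $K=\sum w_\ell\Pi_\ell$. It takes values in the space $V$ spanned by the harmonics of degree at most $a_3R$, and $\dim V\asymp N$. By isotropy, $\nabla f(x)$ is independent of $(f(x),\nabla^2f(x))$ and has covariance $(\bar\lambda/d)I$, where $\bar\lambda=N^{-1}\sum n_\ell w_\ell\lambda_\ell\asymp1$.

Put $\nu_\ell=(\ell+\frac{d-1}2)/R$ and $\eta(\nu)=\sum\eta(\nu_\ell)\Pi_\ell$. For a fixed even $\eta\in C_c^\infty(\R)$, the kernel of this operator satisfies
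\begin{equation}\label{loc}
|\nabla_x^k\eta(\nu)(x,y)|\le C(1+|x-y|)^{-A}\qquad\text{for all }k,A
\end{equation}
(see Appendix \ref{AppKer}). We measure the size of $u\in V$ near $x$ by
\[[u]_x=\Big(\int_Su(y)^2(1+|x-y|)^{-d-1}dy\Big)^{1/2}.\]
Applying \eqref{loc} to a multiplier which is the identity on $V$, we get the first of the bounds
\begin{equation}\label{bern}
\|u\|_{C^k(B(x,3))}\le C[u]_x,\qquad [u]_y\le(1+|x-y|)^{(d+1)/2}[u]_x ;
\end{equation}
the second is the triangle inequality. If $(e_i)$ is orthonormal in $V$, then $\sum e_i(y)^2\le\dim V/N$. Together with Fubini's theorem this gives
\begin{equation}\label{bessel}
\int_S[u]_x^2\,dx\le C\|u\|^2,\qquad\sum_i[e_i]_x^2\le C .
\end{equation}
Finally, an isotropic random element $u$ of $V$ satisfies
\begin{equation}\label{iso}
\big\|[u]_x\big\|_p\le C\|u(x)\|_p\quad(p\ge2),\qquad \|u(x)\|_2^2=N^{-1}\E\|u\|^2.
\end{equation}

From now on we fix an even smooth $\eta$, supported in $\{a_1<|t|<a_2\}$, with $\eta^2\le1/(2c_0)$ and with $\eta\ge c$ on an open interval $J\subset(0,\infty)$. Let $q$ be the kernel of $\eta(\nu)$ and let $W$ be white noise on $S$. We realise the field as
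\begin{equation}\label{split}
f=g+h,\qquad g(x)=\int_Sq(x,y)\,W(dy),
\end{equation}
where $h$ is independent of $W$ and has covariance $K_h=K-\eta(\nu)^2$. Thus $0\le K_h\le c_0$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and put
\[g_r(x)=\int_S q(x,y)\chi(|x-y|/r)\,W(dy).\]
By \eqref{loc} and Sobolev embedding, $\E\|g-g_r\|_{C^k(B(x,3))}\le Cr^{-A}$ for all $k,A$.

Let $L(u)$ be the $(d-1)$-dimensional volume of $\{u=0\}$, and let $L_z=L(f-z)$. Then $F$ is the standardisation of $L_z$. Let $\Omega$ be the unit tangent bundle of $S$. We identify $\omega\in\Omega$ with the geodesic $\omega:[0,1]\to S$ that it generates, and we let $Z_\omega(u)$ be the number of zeros of $u\circ\omega$. By Crofton's formula,
\begin{equation}\label{crofton}
L(u)=\int_\Omega Z_\omega(u)\,d\omega
\end{equation}
whenever $0$ is a regular value of $u$. Here $d\omega$ is the Liouville measure times a constant depending only on $d$. By Bulinskaya's lemma \cite[Chapter 6]{AW}, $0$ is almost surely a regular value of each field to which we apply \eqref{crofton}. Lemma \ref{zeros} gives, for $v\in V$, $x=\omega(0)$, $r\ge C$ and all $p,A$,
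\begin{equation}\label{Zb}
\|Z_\omega(g+v)\|_p\le C(1+[v]_x),\qquad\|Z_\omega(g+v)-Z_\omega(g_r+v)\|_p\le C(1+[v]_x)^2r^{-A}.
\end{equation}
We also fix a partition of $S$ into \emph{cells} of diameter at most $1$ and volume at least $c$.

\section{Malliavin calculus for invariant functionals}\label{SecMall}

We write $D$ for differentiation on $V$, and we identify first derivatives with elements of $V$. For functions $G,G'$ on $V$ whose derivatives grow polynomially, let
\[\Gamma(G,G')(v)=\int_0^1\E\big\langle DG(v),K_h\,DG'(tv+\sqrt{1-t^2}\,h')\big\rangle\,dt ,\]
where $h'$ is a copy of $h$. Given $G$, set $\Gamma_0=G$ and $\Gamma_{k+1}=\Gamma(G,\Gamma_k)$. We use the Gaussian covariance identity and the cumulant formula of Nourdin and Peccati \cite{NP}:
\begin{equation}\label{NP}
\Cov(G(h),G'(h))=\E[\Gamma(G,G')(h)],\qquad\kappa_{k+1}(G(h))=k!\,\E[\Gamma_k(h)].
\end{equation}
Both extend multilinearly, without conjugation, to complex functions. We also use the Gaussian Poincar\'e inequality $\|Y-\E Y\|_p\le C_p\big\|\,\|DY\|\,\big\|_p$ for functions $Y$ of a standard Gaussian vector; its constant does not depend on the dimension.

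Call a smooth rotation-invariant function $G:V\to\mathbb C$ \emph{regular} if there is $m$ such that, for all $n\ge0$ and $v,u_1,\dots,u_n\in V$,
\begin{equation}\label{reg}
|D^nG(v)[u_1,\dots,u_n]|\le C_n\int_S(1+[v]_x)^m\prod_{l=1}^n[u_l]_x\,dx ,
\end{equation}
with $m$ and $C_n$ independent of $R$. We denote Schatten norms by $\|\cdot\|_{S_p}$.

\begin{lemma}\label{schatten}
Let $\Theta\ge0$ be a function on $S$. If $y\in V$ satisfies $|\langle y,u\rangle|\le\int\Theta(x)[u]_xdx$ for all $u\in V$, then $\|y\|^2\le C\int\Theta^2$. If an operator $B$ on $V$ satisfies $|\langle Bu,u'\rangle|\le\int\Theta(x)[u]_x[u']_xdx$ for all $u,u'\in V$, then $\|B\|_{S_p}^p\le C\int\Theta^p$ for $p\ge1$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{bessel}. The singular values of $B$ are $s_i=\langle Be_i,e_i'\rangle$ for two orthonormal bases. By \eqref{bessel}, $m_i(x)=[e_i]_x[e'_i]_x$ satisfies $\int m_i\le C$ and $\sum_im_i\le C$. H\"older's inequality gives $s_i^p\le C\int\Theta^pm_i$, and we sum over $i$.
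\end{proof}

\begin{prop}\label{tree}
If $G$ is regular, then $\E|\Gamma_k(h)|\le CN$ for every $k$. Every joint cumulant of regular functionals of $h$ is $O(N)$.
\end{prop}
\begin{proof}
The second claim follows from the first by \eqref{NP} and polarisation. The case $k=0$ is clear, so let $k\ge1$.

Consider a tree on $\{0,\dots,k\}$. Place the tensor $D^{\deg i}G(v_i)$ at the vertex $i$, contract along each edge by means of $K_h$, and call the result $\mathcal T$. By induction, $\Gamma_k(v)$ is an integral of expressions $\E[\mathcal T]$ against a finite measure which depends only on $k$. In these expressions $v_i=\alpha_{i0}v+\sum_{l=1}^k\alpha_{il}h_l$, where the $h_l$ are independent copies of $h$ and $\sum_l\alpha_{il}^2=1$. Indeed, by Leibniz's rule, applying $\Gamma(G,\cdot)$ attaches a new leaf to one of the vertices, and the substitution $v\mapsto tv+\sqrt{1-t^2}h'$ preserves the normalisation.

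It is therefore enough to prove $\E|\mathcal T|\le CN$ when $v_i=A_i\xi:=K_h^{1/2}\sum_l\alpha_{il}\xi_l$ and $\xi$ is standard Gaussian in $V^{k+1}$. Each $v_i$ has the law of $h$, and $\|A_i\|_{op}^2\le c_0$. By multilinearity we may replace $G$ at each vertex by its real or imaginary part.

Choose a root. For any other vertex $i$, with children $c_1,\dots,c_n$ ($n\geq0$), define $y_i,u_i\in V$ recursively by
\begin{equation}\label{rec}
\langle y_i,u\rangle=D^{n+1}G(v_i)[u_{c_1},\dots,u_{c_n},u],\qquad u_i=K_hy_i .
\end{equation}
These are rotation-equivariant functions of $\xi$. We claim that, for all even $p$,
\begin{equation}\label{tame}
\E\|D_\xi u_i\|_{S_p}^p\le CN,\qquad\big\|[u_i]_x\big\|_p\le C .
\end{equation}
Assume this for the children of $i$. We have $D_\xi y_i=B_0A_i+\sum_lB_lD_\xi u_{c_l}$. Each $B_l$ satisfies the hypothesis of Lemma \ref{schatten}, with $\Theta(x)$ the product of $C(1+[v_i]_x)^m$ and some of the factors $[u_c]_x$. Hence $\E\|B_l\|_{S_p}^p\le CN$ for all $p$. The inequality $\|BB'\|_{S_p}\le\|B\|_{S_{2p}}\|B'\|_{S_{2p}}$ and Cauchy--Schwarz now give the first bound in \eqref{tame}.

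For the second bound, isotropy and \eqref{reg} give $\E[u_i(x)]=N^{-1}\E\langle y_i,K_h1\rangle=O(1)$. Let $e_x$ be the reproducing kernel of $V$ at $x$, so that $\|e_x\|\le C$, and let $M=(D_\xi u_i)(D_\xi u_i)^*$. By Jensen's inequality,
\[\|D_\xi(u_i(x))\|^p=\langle e_x,Me_x\rangle^{p/2}\le C\langle e_x,M^{p/2}e_x\rangle .\]
By isotropy the expectation of the right-hand side is $CN^{-1}\E\tr M^{p/2}=O(1)$. The Poincar\'e inequality and \eqref{iso} complete the proof of \eqref{tame}.

Finally, $\mathcal T=D^nG(v_i)[u_{c_1},\dots,u_{c_n}]$, where $i$ is the root. Thus $\E|\mathcal T|\le CN$ by \eqref{reg} and \eqref{tame}.
\end{proof}

\section{Cumulant asymptotics of $L_z$}\label{SecCum}

For $v\in V$ let $\Phi_p(v)=\kappa_p(L(g+v))$. The conditional cumulants of $L_z$ given $h$ are then $\Phi_p(h-z)$. The following smoothing property is proved in Appendix \ref{AppCum}.

\begin{prop}\label{smooth}
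The function $\Phi_p$ is regular, with $m=p+1$. It extends to an entire function on the complexification of $V$, and the functions $\Phi_p(\cdot-\zeta)$ are regular uniformly for $\zeta$ in compact subsets of $\mathbb C$.
\end{prop}

\begin{theorem}\label{cumul}
For every $p$, the function $z\mapsto\kappa_p(L_z)/N$ extends to an entire function, which is bounded on compact sets uniformly in $R$. Moreover $\Var(L_z)\asymp N$ for every $z\in\R$.
\end{theorem}
\begin{proof}
By the law of total cumulance \cite{Br},
\begin{equation}\label{total}
\kappa_p(L_z)=\sum_\pi\cum\big(\Phi_{|I|}(h-z):I\in\pi\big),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,p\}$. The first claim follows from Propositions \ref{tree} and \ref{smooth}.

For the lower bound on the variance we use the second chaos, as in \cite{ST}. By the Kac--Rice formula,
\[\E[L(f-z+v)]=\int_S\phi(z-v(x))\,\E|\nabla f(x)+\nabla v(x)|\,dx.\]
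Gaussian integration by parts gives
\begin{equation}\label{ibp}
\tfrac{d-1}d\,\E\big[|\nabla f(x)|^{-1}\big]=\E|\nabla f(x)|/\bar\lambda .
\end{equation}
It follows that the Hessian of $v\mapsto\E[L(f-z+v)]$ at $0$ is the operator
\begin{equation}\label{Q}
Q=\phi(z)\,\E|\nabla f(x)|\,\big(z^2-1-\Delta/\bar\lambda\big)=:\sum_\ell Q_\ell\Pi_\ell .
\end{equation}
Since $\lambda_\ell=\nu_\ell^2+o(1)$ and $\bar\lambda\asymp1$, we have $|Q_\ell|\ge c$ for a fixed proportion of the $\ell$ with $\nu_\ell\in J$. Hence
\begin{equation}\label{Qlow}
\sum_{\nu_\ell\in J}n_\ell Q_\ell^2\ge cN .
\end{equation}
Write $f=\sum\sqrt{w_\ell}\,\xi_{\ell m}Y_{\ell m}$ in a real orthonormal basis of harmonics. The Cameron--Martin formula gives $\E[L_z(\xi_{\ell m}^2-1)]=w_\ell Q_\ell$. By Bessel's inequality, $\Var(L_z)\ge\frac12\sum n_\ell w_\ell^2Q_\ell^2\ge cN$.
\end{proof}

The next three propositions settle the sharpness of the rate. They are also proved in Appendix \ref{AppCum}.

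\begin{prop}\label{high}
There is $z_0$ such that $\liminf_{R\to\infty}\kappa_3(L_z)/N>0$ for all real $z$ with $|z|\ge z_0$.
\end{prop}

\begin{prop}\label{limit}
If $\sup_\ell|w_\ell-w(\ell/R)|\to0$ for a continuous function $w$ on $[0,\infty)$, then $\kappa_p(L_z)/N$ converges locally uniformly to an entire function $\tau_p(z)$.
\end{prop}

\begin{prop}\label{example}
There are $b$ and $C_\ell=\ell^{-5}G(\ell)$, with $G$ smooth and positive and $G(2t)=G(t)$, such that the corresponding needlet fields have $\tau_3(0)<0$.
\end{prop}

\section{Edgeworth expansion and Central Limit Theorem}\label{SecCLT}

We need two lemmas, whose proofs are in Appendix \ref{AppCLT}. The first describes the characteristic function near the origin.

\begin{lemma}\label{low}
For every $P\ge3$, uniformly in $|s|\le N^{-2/5}$,
\[\E[e^{isL_z}]=\exp\Big(\sum_{p=1}^P\kappa_p(L_z)\frac{(is)^p}{p!}\Big)+O(N^{1-P/3}).\]
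\end{lemma}

The law of $L_z$ has an atom at $0$ when $z\ne0$. The second lemma shows that it is nevertheless smooth up to very small errors.

\begin{lemma}\label{cramer}
\begin{enumerate}[(a)]
\item Uniformly in $|s|\ge N^{-2/5}$, we have $|\E[e^{isL_z}]|\le(1+|s|)\,O(N^{-\infty})$.
\item For every $A\ge1$ there is $A'\ge A$ such that $d_{TV}(L_z,L_z+y)\le CN^{-A}$ for $|y|\le N^{-A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\sigma^2=\Var(L_z)\asymp N$. Theorem \ref{cumul} gives $\kappa_p(F)=O(N^{1-p/2})$. In particular, each moment of $F$ is bounded in $R$.

It is enough to show that, for every $A\geq1$,
\begin{equation}\label{goal}
\int|\mu(dx)-\phi_k(x)dx|\le CN^{-A}\qquad\text{for all sufficiently large }k.
\end{equation}
Indeed, by Cauchy--Schwarz the weighted integral is then $O(N^{-A/2})$. Moreover, for $k'<k$ the weighted norm of $\phi_k-\phi_{k'}$ is $O(N^{-(k'+1)/2})$.

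For $|t|\le\sigma N^{-2/5}\asymp N^{1/10}$ we apply Lemma \ref{low} with $P=k+2$ and $s=t/\sigma$. In this range $\sum_{p=3}^P|\kappa_p(F)t^p|$ is bounded. The Fourier transform $\hat\phi_k(t)$ is $e^{-t^2/2}$ times the value at $\theta=1$ of the Taylor polynomial of degree $k$ of
\[\theta\mapsto\exp\Big(\sum_{p=3}^P\theta^{p-2}\kappa_p(F)\frac{(it)^p}{p!}\Big).\]
The Taylor remainder is at most $C(1+|t|)^CN^{-(k+1)/2}$. Therefore $|\hat\mu(t)-\hat\phi_k(t)|\le CN^{1-k/3}$ in this range. For all other $t$, Lemma \ref{cramer}(a) gives $|\hat\mu(t)-\hat\phi_k(t)|\le(1+|t|)O(N^{-\infty})$.

Take $A'$ from Lemma \ref{cramer}(b), and convolve $\mu$ and $\phi_k$ with the centred normal law of standard deviation $N^{-A'-1}$. This changes each of them by $O(N^{-A})$ in total variation. Let $\varrho$ be the difference of the two smoothed densities. By Plancherel's theorem, $\|\varrho\|_{L^2(\R)}\le CN^{2-k/3}$. Since $\int|x\varrho(x)|dx\le C$, splitting the integral at $|x|=N^A$ gives
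\[\|\varrho\|_{L^1(\R)}\le CN^{A/2+2-k/3}+CN^{-A}.\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Here $d=2$, $R=2^j$, $N=4\pi\cdot4^j$ and $\phi_1=\phi\,(1+\gamma_j(z)H_3/6)$. We apply Theorem \ref{Th2} with $k=m=1$. Up to $O(4^{-j})$, the distances $d_{TV}$, $d_{Kol}$ and $d_W$ equal $|\gamma_j(z)|/6$ multiplied by, respectively,
\[\frac12\int|H_3|\phi=\phi(0)+4\phi(\sqrt3),\qquad\sup|H_2\phi|=\phi(0),\qquad\int|H_2|\phi=4\phi(1).\]
This proves (i).

By Theorem \ref{cumul}, $2^j|\gamma_j(z)|\asymp|\kappa_3(L_z)|/N$. The claim in (ii) about large $|z|$ thus follows from Proposition \ref{high}. By Montel's theorem, $\kappa_3(L_z)/N$ converges to an entire function along some subsequence of $j$. This function is positive for real $|z|\ge z_0$, so it has finitely many real zeros. At every other level the $\limsup$ is positive.

Under the assumption of (iii), Proposition \ref{limit} applies with $w(t)$ proportional to $b(t)^2t^{-a}G(t)$. We obtain (iii) with $\gamma=\tau_3/(\sqrt{4\pi}\,\tau_2^{3/2})$. For the model of Proposition \ref{example} we have $\gamma(0)<0<\gamma(z_0)$, which gives (iv).
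\end{proof}

\section{Appendix}

\subsection{Properties of needlet kernels}\label{AppKer}

For $k=0$, the bound \eqref{loc} is the localisation theorem of Narcowich, Petrushev and Ward \cite[Theorem 3.5]{NPW}, after dilation. Since $\lambda_\ell=\nu_\ell^2-(\frac{d-1}{2R})^2$, the operator $\Delta^k\eta(\nu)$ is a combination, with bounded coefficients, of operators of the same kind. Interior elliptic estimates on unit balls then give \eqref{loc} for all $k$.

\begin{lemma}\label{interp}
Let $y_1,\dots,y_p\in S$ be distinct and let $u\in V$. There is $\varphi\in L^2(S)$ such that $\eta(\nu)\varphi$ has the same value and gradient as $u$ at every $y_i$, and $\|\varphi\|\le C\max_i[u]_{y_i}$. The constant does not depend on the points.
\end{lemma}
\begin{proof}
Take a nonzero even smooth $\eta_0\ge0$ with compact support in $J\cup(-J)$. Let $\psi_y$ be the multiple of $\eta_0(\nu)(\cdot,y)$ with $\psi_y(y)=1$. By \eqref{loc} there is a fixed $\delta\in(0,1)$ such that $\psi_y\ge1/2$ on $B(y,\delta)$.

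Join two of the points if their distance is less than $\delta/p$. Let $I$ be a connected component of this graph, choose $y\in I$, and put
\[\Xi(x)=\psi_y(x)\prod_{y_i\notin I}\frac{|x-y_i|^2}{|y-y_i|^2}.\]
The $\delta/(2p)$-neighbourhood of $I$ lies in $B(y,\delta)$. On it we have $|y-y_i|\le(1+2p)|x-y_i|$ for $y_i\notin I$, so $\Xi\ge c$ there, and all derivatives of $\Xi$ are bounded. On the whole sphere $|x-y_i|/|y-y_i|\le1+p|x-y|/\delta$, so $\Xi$ decays faster than any power of $|x-y|$.

Cutting off $u/\Xi$ and extending it radially, we get a function $U$ on $\R^{d+1}$ which equals $u/\Xi$ on $S$ near $I$ and has $\|U\|_{C^{2p}}\le C[u]_y$. List the points of $I$, each twice, as $x_0,\dots,x_n$. Kergin's interpolating polynomial \cite{MM} is
\[P(x)=\sum_{k=0}^n\int_{\{s_i\ge0,\ s_0+\dots+s_k=1\}}\nabla^kU\Big(\sum_{i\le k}s_ix_i\Big)[x-x_0,\dots,x-x_{k-1}]\,ds_1\cdots ds_k .\]
It has the same value and gradient as $U$ on $I$. By this formula, its coefficients in powers of $x-y$ are at most $C[u]_y$.

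Thus $\Xi P$ agrees with $u$ to first order on $I$, vanishes together with its gradient at the other points, and satisfies $\|\Xi P\|\le C[u]_y$. It is $\psi_y$ times a polynomial of degree at most $4p$, and multiplication by such a polynomial shifts harmonic degrees by at most $4p$. For large $R$, therefore, $\Xi P$ involves only degrees with $\nu_\ell\in J$, where $\eta\ge c$. We sum over the components $I$ and apply $\eta(\nu)^{-1}$.
\end{proof}

\subsection{Auxiliary results on zero sets}\label{AppAux}

\begin{lemma}\label{zeros}
Let $u,\tilde u$ be smooth Gaussian processes on $[0,1]$, not necessarily centred, with $Z$ and $\tilde Z$ zeros. Suppose that $u(t)$, $\tilde u(t)$ and $(u(t),u'(t))$ have densities bounded by $C$. Suppose also that $\E\|u\|_{C^k}+\E\|\tilde u\|_{C^k}\le C_k\Lambda$ for all $k$ and that $\E\|u-\tilde u\|_{C^1}\le\eps$, where $\eps\le1\le\Lambda$. Then, for all integers $p\ge1$,
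\[\|Z\|_p+\|\tilde Z\|_p\le C\Lambda,\qquad\|Z-\tilde Z\|_p\le C\Lambda^2\eps^{1/(12p)}.\]
\end{lemma}
\begin{proof}
Let $k=p+3$ and divide $[0,1]$ into $n$ equal intervals. If $Z\ge kn$, one of them contains $k$ zeros, and by Rolle's theorem $|u|\le n^{-k}\|u\|_{C^k}$ at its midpoint. Hence
\[\Pp(Z\ge kn)\le\Pp(\|u\|_{C^k}>n)+Cn^{2-k}.\]
All moments of a Gaussian norm are comparable, so $\|Z\|_p\le C\Lambda$. The same argument applies to $\tilde Z$.

Let $\delta=\sqrt\eps$. Suppose that $\|u-\tilde u\|_{C^1}\le\delta$, that $|u|>\delta$ at both endpoints, and that $\max(|u|,|u'|)>\delta$ everywhere. Along the segment from $u$ to $\tilde u$ the zeros then stay simple and interior, so $Z=\tilde Z$. The first two conditions fail with probability $O(\delta)$. If the third fails and $\|u\|_{C^2}\le\delta^{-1/3}$, then $\max(|u|,|u'|)\le2\delta^{2/3}$ at some point of a fixed grid of mesh $\delta$. This has probability $O(\delta^{1/3})$. Hence $\Pp(Z\ne\tilde Z)\le C\Lambda\eps^{1/6}$, and we conclude by Cauchy--Schwarz.
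\end{proof}

Let $\psi$ be smooth, and suppose that $u$ has no critical zero in the support of $\psi$. The first variation of the volume of $\{u+t\psi=0\}$ at $t=0$ is
\begin{equation}\label{first}
\partial_\psi L(u)=-\int_{\{u=0\}}\frac{\psi\,\mathsf m_u}{|\nabla u|},\qquad\mathsf m_u=\operatorname{div}\mathbf n=\frac{\Delta u-\nabla^2u(\mathbf n,\mathbf n)}{|\nabla u|},\qquad\mathbf n=\frac{\nabla u}{|\nabla u|}.
\end{equation}
Let $B$ be a ball of radius at least $1$, possibly all of $S$. We call $u$ \emph{$\Lambda$-transversal} on $B$ if $\|u\|_{C^3(B)}\le\Lambda$ and $|u|+|\nabla u|\ge1/\Lambda$ on $B$.

\begin{lemma}\label{trans}
There is $m_0=m_0(d)$ such that the following holds for $\Lambda\ge\max(C,|B|)$.
\begin{enumerate}[(a)]
\item The field $f-z$ is $\Lambda$-transversal on $B$ with probability at least $1-C|B|\Lambda^{-1/2}$.
\item Let $u$ be $\Lambda$-transversal on $B$, let $B$ contain the $1$-neighbourhood of the support of $\psi$, and let $\|v\|_{C^3(B)}\le\Lambda^{-2}$. Then $u+v$ is $2\Lambda$-transversal on $B$, and
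\[|\partial_\psi L(u)|\le\Lambda^{m_0}\|\psi\|_{C^1},\qquad|\partial_\psi L(u+v)-\partial_\psi L(u)|\le\Lambda^{m_0}\|\psi\|_{C^1}\|v\|_{C^3(B)}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M=\Lambda^{1/(2d+2)}$. By \eqref{bern} and Markov's inequality, $\Pp(\|f-z\|_{C^3(B)}>M)\le C|B|\Lambda^{-1/2}$. Off this event, a failure of transversality forces $|f-z|+|\nabla f|\le CM/\Lambda$ at one of the $C|B|\Lambda^d$ points of a $1/\Lambda$-net. At each point this has probability at most $C(M/\Lambda)^{d+1}$.

(b) Each $u_t=u+tv$, $0\le t\le1$, is $2\Lambda$-transversal on $B$. Within distance $c\Lambda^{-2}$ of a zero in the support of $\psi$, its zero set is a $1$-Lipschitz graph. Hence the part of this set in the support of $\psi$ has volume at most $C\Lambda^2|B|$. Both bounds follow from \eqref{first} and the transport formula
\[\frac d{dt}\int_{\{u_t=0\}}Y_t=\int_{\{u_t=0\}}\Big(\dot Y_t-\frac v{|\nabla u_t|}\operatorname{div}(Y_t\mathbf n_t)\Big),\]
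applied to $Y_t=\psi\,\mathsf m_{u_t}/|\nabla u_t|$.
\end{proof}

\subsection{Proofs of Propositions \ref{smooth}, \ref{high}, \ref{limit} and \ref{example}}\label{AppCum}

For $\bo=(\omega_1,\dots,\omega_p)\in\Omega^p$ we put $x_i=\omega_i(0)$, $\rho=1+\max|x_i-x_l|$ and
\[M_\bo(v)=\E\prod_iZ_{\omega_i}(g+v),\qquad k_\bo(v)=\cum\big(Z_{\omega_1}(g+v),\dots,Z_{\omega_p}(g+v)\big).\]
By \eqref{crofton}, $\Phi_p=\int k_\bo\,d\bo$. We also write $\Lambda=1+\max_i[v]_{x_i}$.

\begin{proof}[Proof of Proposition \ref{smooth}]
If $\rho$ is large, the points $x_i$ split into two nonempty groups at distance at least $(\rho-1)/p$. When $g$ is replaced by $g_r$ with $r=\rho/(4p)$, the two groups of zero counts become independent, and their joint cumulant vanishes. Hence \eqref{Zb} gives, for all $\bo$ and $A$,
\begin{equation}\label{decay}
|k_\bo(v)|\le C\Lambda^{p+1}\rho^{-A}.
\end{equation}

For almost every $\bo$ the segments meet in finitely many points, and almost surely $g+v$ vanishes at none of these. For $\mathbf t\in[0,1]^p$ such that the points $\omega_i(t_i)$ are distinct, let
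\[\mathcal J_{\mathbf t}u=\big((u\circ\omega_i)(t_i),(u\circ\omega_i)'(t_i)\big)_{i\le p}.\]
The space $V$ contains all polynomials of degree at most $2p$, so $\mathcal J_{\mathbf t}:V\to\R^{2p}$ is onto. By Lemma \ref{interp}, so is $\mathcal J_{\mathbf t}\eta(\nu)$. Thus $\mathcal J_{\mathbf t}g$ has an invertible covariance $\Sigma$ and a density $p_{\mathbf t}$. The same lemma gives
\begin{equation}\label{CMn}
\mathcal J_{\mathbf t}u\cdot\Sigma^{-1}\mathcal J_{\mathbf t}u=\min\{\|\varphi\|^2:\mathcal J_{\mathbf t}\eta(\nu)\varphi=\mathcal J_{\mathbf t}u\}\le C\max_i[u]_{x_i}^2 .
\end{equation}
The Kac--Rice formula \cite[Theorem 6.2]{AW} for the field $\mathbf t\mapsto((g+v)(\omega_i(t_i)))_i$ reads
\[M_\bo(v)=\int_{[0,1]^p}\int_{\R^p}|y_1\cdots y_p|\;p_{\mathbf t}\big((0,y_i)_{i\le p}-\mathcal J_{\mathbf t}v\big)\,dy\,d\mathbf t .\]
The integrand is entire in $v$, and $|p_{\mathbf t}(\mathbf a+i\mathbf a')|=p_{\mathbf t}(\mathbf a)\exp(\frac12\mathbf a'\cdot\Sigma^{-1}\mathbf a')$. By \eqref{CMn}, $M_\bo$ extends to an entire function with
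\begin{equation}\label{entire}
|M_\bo(v+iu)|\le M_\bo(v)\exp\big(C\max_i[u]_{x_i}^2\big).
\end{equation}
Cumulants are polynomials in the moments. So $k_\bo$ is entire as well, and $|k_\bo(v+iu)|\le C\Lambda^p\exp(C\max_i[u]_{x_i}^2)$.

Fix $T\ge1$. The function $\zeta\mapsto k_\bo(v-\zeta)$ is bounded by $C\Lambda^p$ on the disc $|\zeta|\le2T$, and it obeys \eqref{decay} on the real diameter. Since $A$ is arbitrary, the two-constants theorem extends \eqref{decay} to $|\zeta|\le T$.

Now let $\max_i[u_l]_{x_i}\le1$ for $l=1,\dots,n$, and put $Y(\mathbf s)=k_\bo(v-\zeta+\sum s_lu_l)$ on $[-1,1]^n$. Cauchy's estimates give $\|Y\|_{C^{2n}}\le C\Lambda^p$. The Landau--Kolmogorov inequality $\|Y\|_{C^n}^2\le C\|Y\|_{C^0}\|Y\|_{C^{2n}}$ then gives $\|Y\|_{C^n}\le C\Lambda^{p+1}\rho^{-A}$ for all $A$. By homogeneity and \eqref{bern},
\begin{equation}\label{decay2}
|D^nk_\bo(v-\zeta)[u_1,\dots,u_n]|\le C\rho^{-A}(1+[v]_{x_1})^{p+1}\prod_l[u_l]_{x_1}\qquad\text{for all }A.
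\end{equation}
Integration over $\bo$ yields \eqref{reg}. Rotation invariance is clear.
\end{proof}

The proof just given, including \eqref{Zb} and Lemma \ref{interp}, applies to any fixed nonzero even smooth $\eta\ge0$ supported in $(-a_3,a_3)$. Neither that proof nor Proposition \ref{tree} uses the normalisation of the variance.

\begin{proof}[Proof of Proposition \ref{high}]
In this proof the constants do not depend on $z\in\R$. Let $\pp=e^{-z^2/2}$. We write $X\preceq Y$ if $X\le C_\eps\pp^{-\eps}Y$ for every $\eps>0$, so that powers of $|z|$ are $\preceq1$. By the Borell--TIS inequality, for any constant $C_*$,
\begin{equation}\label{btis}
\Pp\Big(\sup_{B(x,2)}|f|\ge|z|-C_*\Big)\preceq\pp .
\end{equation}
Let $\sigma_g^2=\Var g(x)$, and fix $\alpha>0$ with $\sigma_g^2\ge4\alpha$ for large $R$. Since $\Var h(x)=1-\sigma_g^2$,
\begin{equation}\label{gain}
\E\big[e^{-(h(x)-z)^2/\sigma_g^2}\big]\le e^{-z^2/(2-\sigma_g^2)}\le\pp^{1+2\alpha}.
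\end{equation}
We estimate the three terms of \eqref{total},
\begin{equation}\label{three}
\kappa_3(L_z)=\kappa_3(\Phi_1)+3\Cov(\Phi_1,\Phi_2)+\E[\Phi_3],
\end{equation}
where all functionals are evaluated at $h-z$.

\emph{First term.} The Kac--Rice formula gives $\Phi_1(v)=\int\sigma_g^{-1}\phi(v(x)/\sigma_g)\,\E|\nabla g(x)+\nabla v(x)|\,dx$. Hence
\[|D\Phi_1(v)[u]|\le C\int(1+[v]_x)^2e^{-v(x)^2/(2\sigma_g^2)}[u]_x\,dx .\]
Lemma \ref{schatten}, \eqref{gain} and H\"older's inequality give $\E\|D\Phi_1\|^2\preceq N\pp^{1+2\alpha}$. Every tree on three vertices is a path, so $\kappa_3(\Phi_1)$ is an integral of terms
\[\E\big[D^2\Phi_1(v_0-z)[u_1,u_2]\big],\qquad u_i=K_hD\Phi_1(v_i-z).\]
By \eqref{iso}, $\|[u_i]_x\|_2^2\preceq\pp^{1+2\alpha}$. All higher moments of $[u_i]_x$ are $\preceq1$ by \eqref{tame}, because $(1+|z|)^{-2}\Phi_1(\cdot-z)$ is regular uniformly in $z$. H\"older's inequality gives $|\kappa_3(\Phi_1)|\preceq N\pp^{1+2\alpha}$.

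\emph{Second term.} Let $p=2$ and $\max_i[u]_{x_i}\le1$. Put $\pi_x(v)=\Pp(\inf_{B(x,1)}|g+v|\le C_*)$, where $C_*$ is the constant of \eqref{bern}. For $t\in[-1,1]$, Cauchy--Schwarz bounds both $M_{\omega_1\omega_2}$ and $M_{\omega_1}M_{\omega_2}$ at $v+tu$ by $C\Lambda^2\pi_{x_1}(v)^{1/2}$. By \eqref{entire} and Cauchy's estimate, $|Dk_\bo(v)[u]|$ obeys the same bound. By \eqref{btis}, $\E[\pi_x(h-z)]\preceq\pp$.

We use this bound for $\rho\le\pp^{-\eps}$. For $\rho>\pp^{-\eps}$ we use \eqref{decay2}, with $\zeta=0$ and $A$ large in terms of $\eps$. As $\eps$ is arbitrary, Lemma \ref{schatten} gives $\E\|D\Phi_2\|^2\preceq N\pp$. By \eqref{NP}, $|\Cov(\Phi_1,\Phi_2)|\preceq N\pp^{1+\alpha}$.

\emph{Third term.} By \eqref{decay2}, the region $\rho>2\pp^{-\eps}$ contributes $O_\eps(N\pp^2)$. The remaining region has measure at most $CN\pp^{-2d\eps}$, and on it we use
\[k_\bo\ge M_\bo-M_{\omega_1\omega_2}M_{\omega_3}-M_{\omega_1\omega_3}M_{\omega_2}-M_{\omega_2\omega_3}M_{\omega_1}.\]
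By \eqref{Zb} and \eqref{btis}, $\E[M_{\omega_1\omega_2}^2]\le\E[Z_{\omega_1}(f-z)^2Z_{\omega_2}(f-z)^2]\preceq\pp$. By the Kac--Rice formula and \eqref{gain}, $\E[M_{\omega_3}^2]\preceq\pp^{1+2\alpha}$. So each subtracted term has mean $\preceq\pp^{1+\alpha}$.

For a given cell, let $X$ be the integral of $Z_\omega(f-z)$ over the $\omega$ based in it. Then $\E X\ge c\pp$ and $\Pp(X>0)\preceq\pp$, so
\[\E X^3\ge(\E X)^3/\Pp(X>0)^2\ge c_\eps\pp^{1+\eps}.\]
The integral of $\E[M_\bo]$ over our region is at least the sum of $\E X^3$ over the cells.

Taking $\eps$ small in terms of $\alpha$, we obtain $\kappa_3(L_z)/N\ge c\pp^{1+\alpha/4}-C\pp^{1+\alpha/2}$. This is positive for large $|z|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
By Theorem \ref{cumul} and Vitali's theorem, it is enough to prove convergence for real $z$.

Suppose first that $f=\eta_1(\nu)W$ for a fixed nonzero even smooth $\eta_1\geq0$ supported in $(-a_3,a_3)$. Then $f$ can itself play the role of $g$. By invariance, $\kappa_p(L_z)/N$ is a constant times $\int k_\bo(-z)\,d\omega_2\cdots d\omega_p$, with $\omega_1$ fixed. In normal coordinates at $x_1$, the covariance of $f$ converges, by the Mehler--Heine formula, to that of the stationary field on $\R^d$ with spectral density $(2\pi)^{-d}\eta_1(|\cdot|)^2$. By \eqref{bern} the fields converge in law in $C^1_{loc}$, and the geodesic segments converge to straight ones. On a given segment the limit field almost surely crosses the level $z$ only transversally and in the interior. Hence the zero counts converge jointly in law, and by \eqref{Zb} their cumulants converge. The integral converges by \eqref{decay} and dominated convergence.

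Next we compare two fields $g+h$ and $g+h'$ with the same $g$ and with $\|K_h-K_{h'}\|_{op}\le\eps\le1$. We claim that
\begin{equation}\label{cont}
|\kappa_p(L(g+h-z))-\kappa_p(L(g+h'-z))|\le C\eps^cN .
\end{equation}
Use the same $\xi$ for both fields in the proof of Proposition \ref{tree}. As $\|K_h^{1/2}-K_{h'}^{1/2}\|_{op}\le\sqrt\eps$, all $L^n(\Pp)$ norms of $[v_i-v_i']_x$ are $O(\sqrt\eps)$. Suppose that for the children of $i$ all norms of $[u_c-u'_c]_x$ are bounded by positive powers of $\eps$. Then \eqref{rec}, \eqref{reg} and Lemma \ref{schatten} give $\E\|u_i-u_i'\|^2\le C\eps^cN$. By \eqref{iso} and interpolation with \eqref{tame}, the same property holds at $i$. At the root we obtain $\E|\mathcal T-\mathcal T'|\le C\eps^cN$, and \eqref{cont} follows from \eqref{total}.

Finally, choose $\eta_1$ with $\sup_{t\ge0}|\eta_1(t)^2-w(t)|\le\eps/2$, where $\eps<1/(2c_0)$. For large $R$ the operator $K_{h'}=\eta_1(\nu)^2-\eta(\nu)^2$ is nonnegative and lies within $\eps$ of $K_h$. So $\kappa_p(L_z)/N$ is within $C\eps^c$ of a convergent family, for every small $\eps$.
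\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Take $b\geq0$ equal to $1$ on $[0.72,1.4]$ and supported in $[0.7,1.44]$, with $b(t)^2+b(2t)^2=1$ on $[0.7,0.72]$. Fix a nonzero smooth $\theta:\R\to[0,1]$ supported in $[-1,1]$. For small $\eps>0$ let
\[T=\eps^{-3},\qquad \theta_\eps(t)=T\,\theta\big(T(t-\tfrac34)/\eps^2\big).\]
Put $G(t)=1+t^5\theta_\eps(t)$ on $[0.72,1.44]$, and extend it by $G(2t)=G(t)$.

The nodal set does not depend on the normalisation of the field. By \eqref{cont}, we may therefore compute $\tau_3(0)$ from $g+h$ with $\eta(t)=b(|t|)|t|^{-5/2}$ and $K_h=\theta_\eps(\nu)$. Below, the constants do not depend on $\eps$, and $R$ is large in terms of $\eps$. We have $\Var h(x)\asymp\eps^2$ and $\|K_h\|_{op}\le T$. By Proposition \ref{smooth}, Lemma \ref{schatten} and \eqref{NP}, the last two terms of \eqref{three} are $O(TN)=O(T^2\eps^3N)$.

The function $\Phi_1$ is even. As in \eqref{Q}, its Hessian $Q_g$ at $0$ has eigenvalues $c'(\lambda_\ell/\bar\lambda_g-1)$, where $c'\asymp1$ and
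\[\bar\lambda_g=\frac{\E|\nabla g(x)|^2}{\E[g(x)^2]}\longrightarrow\frac{\int b^2t^{-2}dt}{\int b^2t^{-4}dt}\ge\frac{1/0.72-1/1.4}{0.7^{-3}/3}>\frac23>\Big(\frac34\Big)^2 .\]
So these eigenvalues are at most $-c$ on the range of $K_h$, and
\[\kappa_3\big(\tfrac12\langle Q_gh,h\rangle\big)=\tr(Q_gK_h)^3\le-cT^2\eps^2N.\]

We compare this with $\kappa_3(\Phi_1(h))$ tree by tree. Write $u_i=K_hD\Phi_1(v_i)=u_i^0+u_i^1$, where $u_i^0=K_hQ_gv_i$. The field $u_i^0$ is Gaussian, so all norms of $[u^0_i]_x$ are $O(T\eps)$. Taylor's formula, Lemma \ref{schatten} and \eqref{iso} give $\|[u^1_i]_x\|_2=O(T\eps^2)$. The proof of \eqref{tame} for a leaf shows that all norms of $[u^1_i]_x$ are $O(T^{3/2})$.

By \eqref{reg}, the term $(D^2\Phi_1(v_0)-Q_g)[u_1^0,u_2^0]$ has mean $O(T^2\eps^3N)$. So do $D^2\Phi_1(v_0)[u_1^0,u_2^1]$ and $D^2\Phi_1(v_0)[u_1^1,u_2^0]$. In $D^2\Phi_1(v_0)[u_1^1,u_2^1]$ we split the integrand of \eqref{reg} according to whether $[v_0]_x\le1$. As $\Pp([v_0]_x>1)$ is smaller than any power of $\eps$, this term has mean $O(T^2\eps^4N)$. Altogether $\tau_3(0)\le T^2(-c\eps^2+C\eps^3)$, which is negative for small $\eps$.
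\end{proof}

\subsection{On the proof of the expansion}\label{AppCLT}

We use the following bound of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}. Let $Y$ be a sum of $n$ random variables bounded by $M$, which have a dependency graph of maximal degree less than $\mathsf d$. Then, for all $p\ge1$,
\begin{equation}\label{FMN}
|\kappa_p(Y)|\le2^{p-1}p^{p-2}\,n\,\mathsf d^{\,p-1}M^p .
\end{equation}

\begin{proof}[Proof of Lemma \ref{low}]
Let $r=N^{1/(20(d+2))}$ and
\[\Psi(v)=\sum_{p=1}^P\Phi_p(v-z)\frac{(is)^p}{p!}.\]
By \eqref{bern} and a union bound, $\sup_x[h-z]_x\le r$ outside an event of negligible probability.

Fix $v$ with $\sup_x[v-z]_x\le r$. For each cell let $X$ be the integral of $Z_\omega(g_r+v-z)$ over the $\omega$ based in it, and let $Y$ be the sum of $\min(X,r^2)$ over the cells. By \eqref{Zb}, $\|X\|_p\le Cr$ for all $p$, and consequently $\|L(g+v-z)-Y\|_p$ is negligible for all $p$. In particular, $\kappa_p(Y)-\Phi_p(v-z)$ is negligible for $p\le P$.

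The summands of $Y$ have a dependency graph of degree $O(r^d)$. By \eqref{FMN},
\[|\kappa_p(Y)s^p|/p!\le N(Cr^{d+2}|s|)^p\le N(CN^{-7/20})^p ,\]
with $C$ independent of $p$. Hence the cumulant series of $\E[e^{isY}]$ converges. Its terms with $p\ge3$ sum to $o(1)$ in absolute value, and those with $p>P$ sum to $O(N^{1-P/3})$. Its first two terms have nonpositive real part. We conclude that
\[\re\Psi(v)<1/2,\qquad\E[e^{isL(g+v-z)}]=e^{\Psi(v)}+O(N^{1-P/3}).\]

It remains to average over $h$. The function $\mathcal E(\zeta)=e^\zeta\chi(\re\zeta)$ is bounded and has bounded derivatives. For $\theta\in[0,1]$ put $\mathcal M(\theta)=\E[\mathcal E(\theta\Psi(h))]$, so that $\E[e^{isL_z}]=\mathcal M(1)+O(N^{1-P/3})$. Let $\Gamma_k$ be the iterates of Section \ref{SecMall} for $G=\Psi$. Since $\Psi/s$ is regular uniformly in $s$, Proposition \ref{tree} gives $\E|\Gamma_k|\le CN|s|^{k+1}$.

Outside an event of negligible probability, $\mathcal E$ coincides with the exponential near $\theta\Psi(h)$. By \eqref{reg}, all moments of the $\Gamma_k$ and of their derivatives grow at most polynomially in $N$. Hence, by \eqref{NP} and up to negligible errors,
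\[\mathcal M'(\theta)=\E[\Gamma_0\mathcal E(\theta\Psi)],\qquad\E[\Gamma_k\mathcal E(\theta\Psi)]=\E[\Gamma_k]\,\mathcal M(\theta)+\theta\,\E[\Gamma_{k+1}\mathcal E(\theta\Psi)].\]
Iterating $P$ times, we find
\[\mathcal M'=U'\mathcal M+O(N^{1-P/3}),\qquad U(\theta)=\sum_{k=1}^P\kappa_k(\Psi(h))\frac{\theta^k}{k!}.\]
Moreover $\re U'(\theta)=-\frac12s^2\E[\Phi_2]-\theta s^2\Var(\Phi_1)+O(N|s|^3)\le C$. Variation of constants gives $\mathcal M(1)=e^{U(1)}+O(N^{1-P/3})$.

By Proposition \ref{tree}, $U(1)$ is a polynomial in $s$ with coefficients $O(N)$. By \eqref{total}, its part of degree at most $P$ is $\sum_{p\le P}\kappa_p(L_z)(is)^p/p!$. The rest is $O(N|s|^{P+1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cramer}]
Let $r=N^\eps$, $\Lambda=r^{3d}$ and $\delta=\Lambda^{-m_0-3}$, where $\eps=\eps(d)>0$ is so small that $r^{d+2}\delta^{-3}\le N^{1/10}$. Choose $n\asymp N/r^d$ points $x_i$ at mutual distance at least $10r$, and put
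\[B_i=B(x_i,2r),\qquad\psi_i=q(\cdot,x_i),\qquad\tilde\psi_i=\psi_i\,\chi(|\cdot-x_i|/r).\]
By \eqref{loc}, $\psi_i-\tilde\psi_i$ is negligible in every $C^k(S)$.

\emph{Step 1: the first variation is not degenerate.} Let $Y=\partial_{\tilde\psi_i}L(f-z)$. We show that
\begin{equation}\label{nondeg}
\Pp(|Y|\ge c_1)\ge c_1\qquad\text{for some }c_1>0.
\end{equation}
Let $\Sigma$ be the part of $\{f=z\}$ in a unit ball. Its volume has bounded moments of all orders, by Crofton's formula and \eqref{Zb}. The weighted Kac--Rice formula \cite[Theorem 6.10]{AW} gives
\[\E\int_\Sigma\Big(\frac{|\mathsf m_f|}{|\nabla f|}\Big)^{4/3}\le C\,\E\big[|\nabla f(x)|^{-5/3}\big]\le C,\]
because $d\ge2$. By H\"older's inequality, $\int_\Sigma|\mathsf m_f|/|\nabla f|$ is bounded in $L^{5/4}(\Pp)$. Summing over unit balls with the help of \eqref{loc}, we get $\|Y\|_{5/4}\le C$.

Let $u=Q\psi_i$ and $X=\langle f,K^{-1}u\rangle$. The function $u$ involves only degrees with $w_\ell\ge1/c_0$. So $X$ is a well-defined Gaussian variable of bounded variance, and $\E[Xf(y)]=u(y)$. The quantity $\mathsf m_f(y)$ is even in $\nabla f(y)$. By \eqref{ibp}, its average over $\nabla f(y)$ is $\bar\lambda^{-1}\E|\nabla f(y)|\,\Delta f(y)$. Gaussian regression gives
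\[\E[X\Delta f(y)\mid f(y)=z]=\Delta u(y)-(z^2-1)\bar\lambda\,u(y).\]
Hence the weighted Kac--Rice formula, \eqref{Q} and \eqref{Qlow} yield
\begin{align*}
\E[XY]&=-\phi(z)\int_S\tilde\psi_i(y)\,\E[X\mathsf m_f(y)\mid f(y)=z]\,dy=\langle\tilde\psi_i,Qu\rangle\\
&=\frac1N\sum_\ell n_\ell\,\eta(\nu_\ell)^2Q_\ell^2+o(1)\ge c .
\end{align*}
Thus $\|Y\|_{6/5}\ge c$. Together with $\|Y\|_{5/4}\le C$, this gives \eqref{nondeg} by the Paley--Zygmund inequality.

\emph{Step 2: there are many good balls.} Call $i$ \emph{good} for a function $u$ if $u$ is $\Lambda$-transversal on $B_i$ and $|\partial_{\tilde\psi_i}L(u)|\ge c_1$. Call $i$ \emph{nearly good} if $f-z$ is within $\delta$, in $C^3(B_i)$, of a function for which $i$ is good.

By \eqref{nondeg} and Lemma \ref{trans}(a), each $i$ is good for $f-z$ with probability at least $c_1/2$. So the set $\mathcal A\subset V$ of fields with at least $c_1n/4$ good indices has probability at least $c_1/4$. We have $K\le c_0$. By the Gaussian isoperimetric inequality, outside an event of negligible probability we can write $f=f^*+v$ with $f^*\in\mathcal A$ and $\|v\|\le r$. By \eqref{bern} and \eqref{bessel}, $\sum_i\|v\|_{C^3(B_i)}^2\le Cr^2$. Hence at most $Cr^2\delta^{-2}=o(n)$ of these norms exceed $\delta$. So at least $c_1n/5$ indices are nearly good, outside an event of negligible probability.

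\emph{Step 3: proof of (a).} By \eqref{bern} and \eqref{bessel}, for $u\in V$,
\[\sum_i\langle u,\psi_i\rangle^2=\sum_i(\eta(\nu)u)(x_i)^2\le C\|\eta(\nu)u\|^2\le C\langle u,Ku\rangle .\]
We can therefore realise $f$ as $f'+\sum\xi_i\psi_i$. Here the $\xi_i$ are independent centred Gaussians with a small fixed variance, and $f'$ is a Gaussian field independent of them. Let $\tilde f=f'+\sum\xi_i\tilde\psi_i$. Then $\E\|f-\tilde f\|_{C^k(S)}$ is negligible. By Lemma \ref{zeros} and \eqref{crofton}, so is $\E|L_z-L(\tilde f-z)|$.

Let $l_i(t)$ be the volume of $B_i\cap\{f'+t\tilde\psi_i=z\}$. The balls $B_i$ are disjoint, so
\begin{equation}\label{prod}
\big|\E[e^{isL(\tilde f-z)}\mid f']\big|=\prod_{k=1}^n\big|\E[e^{isl_k(\xi_k)}\mid f']\big| .
\end{equation}
Choose $T$ with $\Pp(|\xi_1|>T)\le c_1/20$. By Step 2 and Hoeffding's inequality, outside an event of negligible probability we have $\|f-\tilde f\|_{C^3}\le\delta$, and at least $c_1n/10$ nearly good indices $k$ satisfy $|\xi_k|\le T$.

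For such $k$, Lemma \ref{trans}(b) shows that $l_k$ is $C^1$ on an interval of length $\delta$ inside $[-T-1,T+1]$. On this interval $l_k'$ lies between $y_k/2$ and $2y_k$, for some $y_k$ with $|y_k|\ge c_1$. So the conditional law of $l_k(\xi_k)$ given $f'$ dominates $c\delta$ times the uniform law on an interval of length at least $c\delta$. The $k$th factor in \eqref{prod} is then at most $1-c\delta\min(1,\delta^2s^2)$. For $|s|\ge N^{-2/5}$ the product is at most
\[\exp(-cn\delta^3N^{-4/5})\le\exp(-cN^{1/10}).\]
Replacing $L(\tilde f-z)$ by $L_z$ costs $|s|\,O(N^{-\infty})$. This proves (a).

\emph{Step 4: proof of (b).} Write $f=K^{1/2}\xi$, where now $\xi$ is standard Gaussian in $V$, and let $\mathcal G(\xi)=L(K^{1/2}\xi-z)$. Fix orthonormal coordinates in $V$ and put $\Lambda_1=N^{2A+2}$. Let $\mathcal B$ be the set of $\xi$ such that $\|\xi\|\le N$, the field $f-z$ is $\Lambda_1$-transversal on $S$, and some index $i$ is nearly good. By Lemma \ref{trans}(a) and Step 2, $\Pp(\xi\notin\mathcal B)\le CN^{-A}$.

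Let $\xi\in\mathcal B$. Applying Lemma \ref{trans}(b) to $\tilde\psi_i$ on $B_i$ and to $\psi_i-\tilde\psi_i$ on $S$, we get $|\partial_{\psi_i}L(f-z)|\ge c_1/2$. Since $\|K^{-1/2}\psi_i\|\le C$, it follows that $\|D\mathcal G(\xi)\|\ge c$. Hence $|\partial_k\mathcal G(\xi)|\ge2/N$ for some coordinate $k$. By the same lemma, $\partial_k\mathcal G$ differs from $\partial_k\mathcal G(\xi)$ by at most $C\Lambda_1^{m_0}\|\xi'-\xi\|$ at each $\xi'$ within $c\Lambda_1^{-2}$ of $\xi$.

Partition $V$ into coordinate cubes of side $\delta_1=\Lambda_1^{-m_0-3}$. To each cube that meets $\mathcal B$ we assign a coordinate $k$ as above. On this cube both $\partial_k\mathcal G$ and the Gaussian density are constant up to factors $1+O(N^{-A})$. Condition on the cube and on all coordinates other than the $k$th. The conditional law of $\mathcal G$ is then within $O(N^{-A})$, in total variation, of the uniform law on an interval of length at least $\delta_1/N$. A shift by $|y|\le\delta_1N^{-A-1}$ changes that uniform law by at most $N^{-A}$. Averaging over the conditioning proves (b).
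\end{proof}

\end{document}
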